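\documentclass[11pt]{amsart}
\usepackage[top=3cm, bottom=3cm, left=2.5cm, right=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\textbf{Remark}}
\numberwithin{equation}{section}

\begin{document}

\title[Singular self-similar profiles for the Boussinesq equations]{An elementary construction of singular self-similar profiles for the two-dimensional inviscid Boussinesq equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q35, 35Q31, 34B16}
\keywords{Homogeneous solutions, Dubreil-Jacotin--Long equation, Singular boundary value problem}

\begin{abstract}
We give a short proof of the theorem of Abe, Ginsberg, and Jeong that the two-dimensional inviscid Boussinesq equations have rotational ($-\alpha$)-homogeneous solutions with singular profiles for all $-1<\alpha<1$. The angular part of the stream function must solve a singular ordinary differential equation on $(0,\pi/2)$ and vanish at both ends. We drop the boundary conditions and take the positive solution that is lowest at $\pi/4$. This solution satisfies them automatically. The proof uses only concavity and the basic theory of the initial value problem. We also find the optimal angular H\"older exponent of the velocity when $-1<\alpha<-1/2$ and the density is non-zero.
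\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The stationary 2D inviscid Boussinesq equations
\begin{equation}\label{B}
\begin{aligned}
u\cdot\nabla u+\nabla p&=-\rho e_2,\\
\nabla\cdot u&=0,\\
u\cdot\nabla\rho&=0,
\end{aligned}
\end{equation}
govern a steady stratified flow with velocity $u=(u^1,u^2)$, pressure $p$, and density $\rho$, where $e_2=(0,1)$. Their homogeneous solutions are the time-independent self-similar solutions of the evolution problem. Abe, Ginsberg, and Jeong \cite{AGJ} studied the degrees for which such solutions exist. We give an elementary and self-contained proof of their main result. Statement numbers of \cite{AGJ}, and our comments on that paper, refer to its arXiv version.

\subsection{Self-similar solutions}

Let $(r,\phi)$ be polar coordinates with frame $e_r,e_\phi$. A solution is \textit{($-\alpha$)-homogeneous} if $u$, $p$, and $\rho$ are homogeneous of degrees $-\alpha$, $-2\alpha$, and $-2\alpha-1$. We then write $u=r^{-\alpha}U(\phi)$. A solution is \textit{rotational} if its vorticity $\omega=\nabla^\perp\cdot u$ is not identically zero, where $\nabla^\perp=(-\partial_2,\partial_1)$. It is \textit{symmetric} if
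\begin{equation}\label{sym}
\begin{aligned}
&u^1\ \text{is odd in}\ x_1, && u^2,\ p,\ \rho\ \text{are even in}\ x_1,\\
&u^2,\ \rho\ \text{are odd in}\ x_2, && u^1,\ p\ \text{are even in}\ x_2.
\end{aligned}
\end{equation}
A continuous triple $(u,p,\rho)$ is a \textit{weak solution} in $\mathbb{R}^2$ if
\begin{equation}\label{weak}
\nabla\cdot(u\otimes u)+\nabla p=-\rho e_2,\qquad \nabla\cdot u=0,\qquad \nabla\cdot(\rho u)=0
\end{equation}
hold in the sense of distributions. We set $\Sigma=\{x_1x_2=0\}$ and $Q=\{x_1>0,\ x_2>0\}$.

\subsection{The statement of the main results}

\subsubsection{Existence}

The following is the main theorem of \cite{AGJ} (Theorem 1.3 there). The range in (i) contains the scaling exponent of the blow-up profile computed by Wang et al. \cite{WLGB}.

\begin{thm}[Abe--Ginsberg--Jeong]\label{main}
For every $-1<\alpha<1$, there is a rotational, symmetric, ($-\alpha$)-homogeneous solution $(u,p,\rho)\in C^\infty(\mathbb{R}^2\setminus\Sigma)$ of \eqref{B} in $\mathbb{R}^2\setminus\Sigma$ with the following properties.

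\noindent
(i) If $-1<\alpha<-1/2$, then $(u,p,\rho)\in C(\mathbb{R}^2)$ is a weak solution in $\mathbb{R}^2$, and $u$ is H\"older continuous with exponent $-\alpha$ in $r$ and with exponent $2+2/(\alpha-1)$ in $\phi$.

\noindent
(ii) For all $-1<\alpha<1$, $\nabla u$ is unbounded near every point of the axis $\{x_1=0\}$.
\end{thm}

We obtain the whole two-parameter family of solutions found in \cite{AGJ}. Set
\begin{equation}\label{exp}
\lambda=1-\alpha\in(0,2),\qquad \gamma_1=2+\frac{2}{\alpha-1}=2-\frac{2}{\lambda},\qquad \gamma_2=2+\frac{3}{\alpha-1}=2-\frac{3}{\lambda}.
\end{equation}
Then $\gamma_2<\gamma_1<1$. Moreover, $\gamma_1>0$ exactly when $\alpha<0$, and $\gamma_2>0$ exactly when $\alpha<-1/2$. For real constants $C_1,C_2$, we put
\begin{equation}\label{c}
c_1=-\gamma_1C_1,\qquad c_2=\gamma_2C_2,
\end{equation}
and call $(C_1,C_2)$ \textit{admissible} if $c_1$ and $c_2$ are non-negative and not both zero. With the Bernoulli function $\Pi=p+|u|^2/2+x_2\rho$, we consider flows of the form
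\begin{equation}\label{ansatz}
\psi=r^\lambda w(\phi),\qquad u=\nabla^\perp\psi,\qquad \Pi=C_1\psi^{\gamma_1},\qquad \rho=C_2\psi^{\gamma_2}.
\end{equation}

\begin{thm}[The two-parameter family]\label{family}
Let $-1<\alpha<1$ and let $(C_1,C_2)$ be admissible. There is exactly one symmetric ($-\alpha$)-homogeneous solution $(u,p,\rho)\in C^\infty(\mathbb{R}^2\setminus\Sigma)$ of \eqref{B} that has the form \eqref{ansatz} in $Q$, with $\psi\in C(\overline Q)$ positive in $Q$ and zero on $\partial Q$. It has the following properties.

\noindent
(i) Let $\gamma=\gamma_1$ if $C_2=0$, and $\gamma=\gamma_2$ if $C_2\neq0$. If $\gamma>0$, then $(u,p,\rho)\in C(\mathbb{R}^2)$ is a weak solution in $\mathbb{R}^2$, and $u$ is H\"older continuous with exponent $-\alpha$ in $r$ and with exponent $\gamma$ in $\phi$.

\noindent
(ii) The vorticity has no zeros in $\mathbb{R}^2\setminus\Sigma$. It is unbounded near every point of $\{x_1=0\}$, and near every point of $\Sigma$ if $c_1>0$.
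\end{thm}

The choices $C_2=0$ and $C_1=0$ give the Euler solutions and the Pseudo-Beltrami solutions of \cite[Theorems 1.6 and 1.8]{AGJ}. Solutions with $\rho\not\equiv0$ occur for every $\alpha$: take $(C_1,C_2)=(-\gamma_1,\gamma_2)$ if $\alpha\neq-1/2$, and $(C_1,C_2)=(-\gamma_1,1)$ if $\alpha=-1/2$.

\subsubsection{The H\"older exponent}

The two values of $\gamma$ in Theorem \ref{family} reflect a real difference in regularity.

\begin{thm}[Optimal regularity for non-zero density]\label{sharp}
Let $-1<\alpha<-1/2$. Let $(u,p,\rho)\in C^\infty(\mathbb{R}^2\setminus\Sigma)\cap C(\mathbb{R}^2)$ be any symmetric ($-\alpha$)-homogeneous solution of \eqref{B} with $u\not\equiv0$ and $\rho\not\equiv0$. Then $U$ is not H\"older continuous with any exponent larger than $\gamma_2$.
\end{thm}

\begin{rem}[A correction]
For $-1<\alpha<-1/2$, the exponent $\gamma_1$ is asserted for all admissible constants in \cite[Theorem 4.1 and Proposition 4.19]{AGJ}, and hence in \cite[Theorem 1.8]{AGJ}. By Theorem \ref{sharp}, it must be replaced there by $\gamma_2$ when $C_2\neq0$. Theorem \ref{main} is an existence statement and is true as it stands, but the angular exponent in its part (i) is attained only when $\rho\equiv0$. All its other conclusions hold for every admissible pair.
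\end{rem}

\subsection{Relevant works}

\subsubsection{Homogeneous steady flows}

For $\rho\equiv0$, the equation for $w$ is autonomous and can be integrated; see Luo and Shvydkoy \cite{LS} and Elgindi and Huang \cite{EH}. Coiculescu \cite{Coi} studied the linearization of the Euler equations around such solutions. Buoyancy makes the equation for $w$ non-autonomous, and the only earlier construction we know in this case is that of \cite[Section 4]{AGJ}. Nualart et al. \cite{NPP} treat steady Boussinesq flows in a channel.

\subsubsection{Singular boundary value problems}

Dirichlet problems with negative powers are classical. Crandall et al. \cite{CRT} solved them by regularizing the nonlinearity. Taliaferro \cite{Tal} treated $-y''=k(t)y^{-s}$ by shooting, and Gatica et al. \cite{GOW} used a fixed point theorem for decreasing operators. The proof in \cite{AGJ} follows del Pino \cite{dP}. It regularizes the nonlinearity, proves a coercivity estimate in $H^1_0$, and solves the regularized problems by the direct method. It then constructs upper and lower barriers, derives uniform bounds from a maximum principle, and passes to the limit.

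\subsection{Ideas of the proof}

We consider all positive solutions of the equation for $w$ on the open interval $(0,\pi/2)$, with no boundary conditions. The proof rests on three observations.
\begin{itemize}
\item[(I)] Two different solutions meet at most once.
\item[(II)] The solutions are concave, and as a result one of them minimizes $w(\pi/4)$.
\item[(III)] The minimizer vanishes at both ends. If it were positive at one end, we could tilt it about an interior point so that it goes down at that end and at $\pi/4$. By (I), it would go up on the other side of the pivot, and so it would stay positive.
\end{itemize}
The tilt moves the solution \textit{away} from zero near the end where the equation may be singular. Existence therefore requires no estimate near the singularity, however strong it is. Approximate problems, Sobolev spaces, and barriers are not needed, and compactness is used only for a bounded sequence of real numbers. The autonomous case needs no separate treatment.

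The form \eqref{ansatz}, the extension by reflection, and the passage to weak solutions are taken from \cite{AGJ}. In (I), we divide by a positive solution of the linear equation. This is a standard device \cite[Chapter 1]{PW}, and a variant appears in \cite[Lemma 4.9]{AGJ}. Concavity bounds are likewise standard for singular two-point problems, cf. \cite{Tal}, \cite{GOW}. The choice of an extremal solution is in the spirit of Perron's method. Varying the slope at a fixed point is familiar from the ``uniqueness implies existence'' theory of Lasota and Opial \cite{LO}. Our contribution is the combination (II)--(III), which we have not seen elsewhere.

\subsection{Organization of the paper}

Section 2 solves the boundary value problem for $w$. Section 3 deduces Theorems \ref{main} and \ref{family}. Section 4 proves Theorem \ref{sharp} and is not needed for the existence results.

\section{The homogeneous Dubreil-Jacotin--Long equation}

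Let $D=(0,\pi/2)$ and $d(\phi)=\min\{\phi,\pi/2-\phi\}$. For flows of the form \eqref{ansatz}, the Dubreil-Jacotin--Long equation \cite{Long} reduces to
\begin{equation}\label{ode}
w''+\lambda^2w+g(\phi,w)=0,\qquad g(\phi,w)=c_1w^{1-2/\lambda}+c_2(\sin\phi)\,w^{1-3/\lambda};
\end{equation}
see Proposition \ref{reduction}. By a \textit{solution} of \eqref{ode} we always mean a positive one.

\begin{thm}\label{bvp}
Let $0<\lambda<2$, and let $c_1,c_2\geq0$ be not both zero. Then \eqref{ode} has exactly one solution $w\in C^\infty(D)\cap C(\overline D)$ on $D$ with $w(0)=w(\pi/2)=0$.
\end{thm}

We keep these assumptions throughout the section. For $\phi\in D$, the function $g$ is positive and strictly decreasing in $w$. In particular, solutions on subintervals of $D$ are concave. Since $\lambda<2$, the function
\[
h(\phi)=\cos\big(\lambda(\phi-\pi/4)\big)
\]
is positive on $\overline D$. It satisfies $h''+\lambda^2h=0$.

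As $g$ is smooth on $\mathbb{R}\times(0,\infty)$, the initial value problem for \eqref{ode} has a unique local solution. This solution is smooth and, on compact intervals of existence, depends continuously on the data and on $(c_1,c_2)\in\mathbb{R}^2$. By concavity, a solution on $(a,b)\subset D$ has finite limits at $a$ and $b$, which we take as its values there. If such a limit is positive, then $w''$ is bounded nearby and the solution continues past that end. Thus \textit{a solution can cease to exist in $\overline D$ only by tending to zero}.

\subsection{Pointwise estimates}

\begin{prop}[At most one intersection]\label{once}
Two different solutions on an interval $J\subset D$ agree at no more than one point of $\overline J$.
\end{prop}

\begin{proof}
Suppose that different solutions $v$ and $w$ agree at $a<b$. By uniqueness for the initial value problem, they differ somewhere in $(a,b)$, and we may assume that $k=\max_{[a,b]}(v-w)/h$ is positive. The maximum is attained at some $\phi_0\in(a,b)$. The function $z=v-w-kh$ has the local maximum $0$ at $\phi_0$, and $v(\phi_0)>w(\phi_0)$. This gives the contradiction
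\[
0\geq(z''+\lambda^2z)(\phi_0)=g(\phi_0,w(\phi_0))-g(\phi_0,v(\phi_0))>0.\qedhere
\]
\end{proof}

Let $\mathcal S$ be the set of all solutions of \eqref{ode} on $D$.

\begin{prop}[Concavity bounds]\label{concave}
There is $m_0>0$ such that every $w\in\mathcal S$ satisfies, with $m=w(\pi/4)$,
\begin{equation}\label{bounds}
w\geq\frac{4m}{\pi}\,d\quad\text{in}\ D,\qquad |w'(\pi/4)|\leq\frac{4m}{\pi},\qquad m\geq m_0.
\end{equation}
\end{prop}

\begin{proof}
The graph of $w$ lies above its chords, which gives the first bound. The tangent line at $\pi/4$ lies above the graph, so it is non-negative on $\overline D$. This gives the second bound and also $w\leq2m$. By Taylor's formula, for some $\xi\in(\pi/8,3\pi/8)$,
\[
2m>2m-w(\pi/8)-w(3\pi/8)=-(\pi/8)^2\,w''(\xi)\geq(\pi/8)^2\,g(\pi/8,2m).
\]
This inequality fails for all small $m$.
\end{proof}

\subsection{The lowest solution}

\begin{lem}\label{lowest}
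The value $w(\pi/4)$ attains a minimum over $w\in\mathcal S$.
\end{lem}

\begin{proof}
When both constants in \eqref{ode} are zero, $h$ is a solution on $\overline D$. By continuous dependence, the equation with constants $(\varepsilon^2c_1,\varepsilon^3c_2)$ has a solution $y$ on $\overline D$ for small $\varepsilon>0$. Then $\varepsilon^{-\lambda}y\in\mathcal S$, so $\mathcal S$ is not empty.

Take $w_n\in\mathcal S$ such that $w_n(\pi/4)$ tends to the infimum $m_*$. By \eqref{bounds}, $m_*>0$, and along a subsequence $w_n'(\pi/4)$ tends to some $q\in\mathbb{R}$. Let $w$ be the solution with $w(\pi/4)=m_*$ and $w'(\pi/4)=q$. By continuous dependence and \eqref{bounds}, we have $w=\lim w_n\geq(4m_*/\pi)d$ on its interval of existence in $D$. So $w$ cannot tend to zero at a point of $D$, and hence $w\in\mathcal S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bvp}]
Uniqueness follows from Proposition \ref{once}. We show that a minimizer $w$ in Lemma \ref{lowest} vanishes at both ends of $D$.

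Suppose that $w(\pi/2)>0$. Then $w$ is a solution on the compact interval $[\pi/8,\pi/2]$. For small $\varepsilon>0$, the solution $v$ with
\[
v(\pi/8)=w(\pi/8),\qquad v'(\pi/8)=w'(\pi/8)-\varepsilon
\]
therefore also exists on $[\pi/8,\pi/2]$. By Proposition \ref{once}, $v$ meets $w$ only at $\pi/8$. Thus $v<w$ to the right of $\pi/8$, and $v>w$ to the left for as long as $v$ exists in $D$. The second inequality prevents $v$ from tending to zero at a point of $(0,\pi/8)$, so $v\in\mathcal S$. The first gives $v(\pi/4)<w(\pi/4)$, which contradicts minimality. Hence $w(\pi/2)=0$.

Exchanging left and right, with $3\pi/8$ in place of $\pi/8$ and $+\varepsilon$ in place of $-\varepsilon$, we obtain $w(0)=0$.
\end{proof}

\section{The existence of homogeneous solutions with singular profiles}

We check that \eqref{ode} is equivalent to \eqref{B} for flows of the form \eqref{ansatz}, and then read off the properties of the flow from Theorem \ref{bvp}.

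\subsection{The equation for the stream function}

\begin{prop}\label{reduction}
Let $w$ be smooth and positive on an open interval $J\subset D$, and let $C_1,C_2\in\mathbb{R}$. Then \eqref{ansatz} defines a ($-\alpha$)-homogeneous triple $(u,p,\rho)$ in the sector $\{\phi\in J\}$. It solves \eqref{B} if and only if $w$ solves \eqref{ode} with the constants \eqref{c}. In that case,
\begin{equation}\label{uomega}
u=r^{-\alpha}(\lambda we_\phi-w'e_r),\qquad \omega=-r^{\lambda-2}g(\phi,w).
\end{equation}
\end{prop}

\begin{proof}
The degrees are correct because $\lambda\gamma_1=-2\alpha$ and $\lambda\gamma_2=-2\alpha-1$. The last two equations of \eqref{B} hold by construction. Any field $u=\nabla^\perp\psi$ satisfies $u\cdot\nabla u=\nabla|u|^2/2-\Delta\psi\nabla\psi$, and hence
\begin{equation}\label{bernoulli}
u\cdot\nabla u+\nabla p+\rho e_2=-\Delta\psi\nabla\psi+\nabla\Pi-x_2\nabla\rho.
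\end{equation}
For \eqref{ansatz}, we have
\[
\omega=\Delta\psi=r^{\lambda-2}(w''+\lambda^2w),\qquad \nabla\Pi-x_2\nabla\rho=-r^{\lambda-2}g(\phi,w)\nabla\psi.
\]
Since $\partial_r\psi>0$, the right-hand side of \eqref{bernoulli} vanishes exactly when \eqref{ode} holds.
\end{proof}

\subsection{Homogeneous solution construction}

\begin{proof}[Proof of Theorem \ref{family}]
Theorem \ref{bvp} and Proposition \ref{reduction} give exactly one solution of the required form in $Q$. The equations \eqref{B} are invariant under the reflections in \eqref{sym}, so it extends uniquely to a symmetric solution in $\mathbb{R}^2\setminus\Sigma$.

The function $g(\phi,w(\phi))$ is positive in $D$. It tends to infinity as $\phi\to\pi/2$, and also as $\phi\to0$ if $c_1>0$. By \eqref{uomega}, this proves (ii).

We prove (i). Let $\gamma>0$, so that $\gamma_1>0$ and $0<-\alpha<1$. The powers in $g$ are $\gamma_1-1$ and $\gamma_2-1$. Thus \eqref{ode} and the first bound in \eqref{bounds} give $|w''|\leq Cd^{\gamma-1}$. Integrating, we find
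\[
|w'(b)-w'(a)|\leq C\int_a^b\left(\phi^{\gamma-1}+(\pi/2-\phi)^{\gamma-1}\right)\mathrm{d}\phi\leq\frac{2C}{\gamma}(b-a)^\gamma,\qquad 0<a<b<\pi/2.
\]
Hence $U\in C^\gamma(\overline D)$ by \eqref{uomega}, and $u$, $\Pi$, $\rho$, and $p$ are continuous on $\overline Q$. Since $w=0$ on $\partial D$, both $\rho$ and the normal component of $u$ vanish on $\partial Q$. So each function that is odd across an axis in \eqref{sym} vanishes on that axis. It follows that $(u,p,\rho)\in C(\mathbb{R}^2)$ and $U\in C^\gamma(\mathbb{S}^1)$. The radial factor $r^{-\alpha}$ is ($-\alpha$)-H\"older continuous on $[0,\infty)$.

Each scalar equation in \eqref{weak} has the form $\nabla\cdot F=f$, with $F$ and $f$ continuous in $\mathbb{R}^2$, and it holds classically off $\Sigma$. We multiply it by a test function and integrate by parts in $\{|x_1|>\varepsilon,\ |x_2|>\varepsilon\}$. As $\varepsilon\to0$, the boundary terms from opposite sides of each axis cancel, because $F$ is continuous. Thus \eqref{weak} holds in the sense of distributions.
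\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $-1<\alpha<-1/2$, we apply Theorem \ref{family} with $(C_1,C_2)=(-\gamma_1,0)$, for which $\gamma=\gamma_1>0$. For $-1/2\leq\alpha<1$, we apply it with any admissible pair, such as $(-\gamma_1,\gamma_2)$.
\end{proof}

\begin{rem}[Unbounded velocity]
For $0\leq\alpha<1$, the velocity in Theorem \ref{family} is itself unbounded near every point of $\Sigma$, cf. \cite[Theorems 1.6 and 4.1]{AGJ}. Indeed, suppose that the monotone function $w'$ is bounded near an end of $D$. Then $w\leq Cd$ there. Since $\lambda\leq1$ and $\sin\phi\geq2d/\pi$, the equation \eqref{ode} gives $-w''\geq c/d$ near that end for some $c>0$. This is a contradiction, because $1/d$ is not integrable.
\end{rem}

\section{The optimal H\"older exponent}

We show that every solution in Theorem \ref{sharp} has the form \eqref{ansatz} in $Q$, up to the sign of $u$, and then integrate \eqref{ode} near $\phi=\pi/2$.

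\begin{proof}[Proof of Theorem \ref{sharp}]
Write $U=\lambda we_\phi+fe_r$ with $w,f\in C^\infty(D)\cap C(\overline D)$. The condition $\nabla\cdot u=0$ gives $f=-w'$. Thus $w\in C^1(\overline D)$ and $u=\nabla^\perp\psi$ in $Q$ for $\psi=r^\lambda w$. By \eqref{sym} and continuity, $w=0$ on $\partial D$. Since $u\not\equiv0$ and $(-u,p,\rho)$ also solves \eqref{B}, we may assume that $w$ is positive somewhere. Let $J\subset D$ be a connected component of $\{w>0\}$. Then $w$ vanishes at both ends of $J$.

We have $u\cdot\nabla\rho=0$, and multiplying \eqref{bernoulli} by $u$ gives $u\cdot\nabla\Pi=0$. In the sector $\{\phi\in J\}$, each level set $\{\psi=t\}$ is the connected curve $r=(t/w(\phi))^{1/\lambda}$, and $u$ is a non-vanishing tangent field along it. So $\Pi$ and $\rho$ are functions of $\psi$ in this sector. By homogeneity, they have the form \eqref{ansatz} for some real $C_1,C_2$. By Proposition \ref{reduction}, $w$ solves \eqref{ode} on $J$, now with constants $c_1,c_2$ of arbitrary signs.

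These constants are not both zero, because consecutive zeros of a non-trivial solution of $w''+\lambda^2w=0$ are $\pi/\lambda>\pi/2$ apart. The two powers in $g$ are negative and distinct. Hence $w''$ would be unbounded near any end of $J$ lying in $D$, where $w$ is smooth. Therefore $J=D$.

Since $\rho\not\equiv0$ and $\gamma_2>0$, we now have $c_2\neq0$. As $\phi\to\pi/2$,
\[
-w''=(c_2+o(1))\,w^{\gamma_2-1},\qquad 0<w\leq C(\pi/2-\phi).
\]
Near $\pi/2$, the function $w''$ thus has a fixed sign and satisfies $|w''|\geq c(\pi/2-\phi)^{\gamma_2-1}$ for some $c>0$. Integrating, we obtain
\[
|w'(\pi/2)-w'(\phi)|\geq\frac{c}{\gamma_2}(\pi/2-\phi)^{\gamma_2}.
\]
Since $w'=-U\cdot e_r$, the theorem follows.
\end{proof}

\end{document}
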